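\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\la}{\underline{\lambda}}
\newcommand{\um}{\underline{\mu}}
\newcommand{\un}{\underline{\nu}}
\newcommand{\vac}{\underline{\emptyset}}
\title{Periodic words, Lusztig $a$-values and basic sets for Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jacon's theorem that, for any charge, the Uglov $l$-partitions label a canonical basic set of the Ariki-Koike algebra. The straightening of $q$-wedge products is replaced by one concavity inequality.
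\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring and let $v,u_1,\dots,u_l$ be invertible elements of $R$. The Ariki-Koike algebra \cite{AK} with these parameters is generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and to:
$$(T_0-u_1)\cdots(T_0-u_l)=0,\qquad (T_j-v)(T_j+1)=0\quad(1\le j<n).$$
Fix an integer $e\ge2$ and a charge $\bs=(s_1,\dots,s_l)\in\Z^l$, and write $\eta_k=\exp(2\pi\sqrt{-1}/k)$. We are interested in the complex algebra $\cH_{\C,n}$ given by $v=\eta_e$ and $u_c=\eta_e^{s_c}$. Put:
$$m^{(c)}=s_c-\frac{(c-1)e}{l}+\alpha e\qquad(1\le c\le l),$$
the positive integer $\alpha$ being large enough to make these numbers non-negative. The parameters $v=y^l$ and $u_c=\eta_l^{c-1}y^{lm^{(c)}}$ define a split semisimple algebra $\cH_{\C(y),n}$, whose simple modules are the Specht modules $S^{\la}_{\C(y)}$. Each simple module $V$ has an $a$-value $a(V)$. The specialization $y\mapsto\eta_{le}$ gives back $\cH_{\C,n}$, and hence decomposition numbers $d_{V,M}$ for $M\in\Irr(\cH_{\C,n})$.

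Extending work of Geck and Rouquier \cite{GR} on Weyl groups, Jacon proved the following result, first for $0\le s_1\le\dots\le s_l<e$ in \cite{Jp} and then for all charges in \cite{J}.

\begin{main}
Let $M\in\Irr(\cH_{\C,n})$. Exactly one $V_M\in\Irr(\cH_{\C(y),n})$ satisfies:
\begin{itemize}
\item $d_{V_M,M}=1$,
\item $a(W)>a(V_M)$ for every simple module $W\ne V_M$ with $d_{W,M}\neq0$.
\end{itemize}
The map $M\mapsto V_M$ is injective, so that the decomposition matrix is unitriangular. Its image consists of the $S^{\um}_{\C(y)}$, where $\um$ runs over the set $\Lambda^n_{e;\bs}$ of Uglov $l$-partitions of rank $n$.
\end{main}

The proof in \cite{J} shows that the bar involution of the Fock space is unitriangular with respect to $a$-values. It relies on Uglov's theory of semi-infinite $q$-wedges \cite{U}, examines the terms of the four straightening rules case by case, and then follows the $a$-value while a ribbon is moved row by row. Geck and Jacon \cite[Theorem 6.7.2]{GJ} refined the result using the dominance order on symbols. Chlouveraki, Gordon and Griffeth \cite{CGG} deduced the existence of the basic set from category $\mathcal O$ for Cherednik algebras. Bowman \cite{B} treated arbitrary fields by means of diagrammatic Cherednik algebras; there, the labels are identified through \cite{J} or through the work of Kerschl \cite{Ke}.

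We keep the strategy of \cite{J}, but neither the straightening rules nor the ribbon combinatorics will appear. We write the symbol of an $l$-partition as a periodic word. On such words, the involution is the ordinary one of a parabolic Hecke module, and so it is triangular for the Bruhat order. A step down in this order exchanges two entries of the symbol or brings them closer together. Up to a constant, the $a$-value is the sum of $\min(x,x')$ over all pairs of entries, and the theorem comes down to the concavity of $\min$.

The idea of obtaining the Fock space and its involution from modules over the affine Hecke algebra is not new. It is due to Kashiwara, Miwa and Stern \cite{KMS}, Leclerc and Thibon \cite{LT} and Varagnolo and Vasserot \cite{VV} in level one, and to Uglov \cite[\S3]{U} in general. The part of it that we need is proved below from the definitions, in three short lemmas. The affine linkage order has also been compared with an order on $l$-partitions in the setting of category $\mathcal O$, see \cite[\S2]{Lo}. Our contribution is the observation that the $a$-value can be followed directly on words, where no straightening is needed.

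Sections 2 and 3 state the results that we quote: the formula for $a$-values, the existence of the canonical basis of an irreducible module, Ariki's theorem, and elementary facts on parabolic modules. All of them also underlie \cite{J}, and none asserts any triangularity in the Fock space. The proof occupies Section 4.

\section{Decomposition numbers and $a$-values}

Let $\Pi^n_l$ be the set of $l$-partitions $\la=(\lambda^{(1)},\dots,\lambda^{(l)})$ of rank $n$. Specht modules are labelled as in \cite{J}, and we write $d_{\la,M}$ for $d_{V,M}$ when $V=S^{\la}_{\C(y)}$. This is the multiplicity of $M$ in the specialized Specht module.

The $a$-value $a(\la)$ of $S^{\la}_{\C(y)}$ is $-1/l$ times the valuation in $y$ of its Schur element (the positive factor $1/l$ plays no role). Choose an integer $h>n$ and put:
$$r_c=h+\lfloor m^{(c)}\rfloor,\qquad r=r_1+\dots+r_l.$$
We take $h$ large enough to have $r\ge3$. For $\la$ of rank at most $n$, the \emph{symbol} of $\la$ is the array whose $c$-th row consists of the numbers:
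$$\lambda^{(c)}_j-j+h+m^{(c)}\qquad(1\le j\le r_c).$$
If $x_1,\dots,x_r$ are the entries of the symbol, in any order, we set:
$$N(\la)=\sum_{1\le b<b'\le r}\min(x_b,x_{b'}).$$
This equals $\sum_b(b-1)x_b$ when the entries are listed in decreasing order. The formula of \cite{GIM} for the Schur elements gives (see \cite[Proposition 5.5.11]{GJ} or \cite[\S4]{CJ}):
\begin{equation}\label{aval}
a(\la)=N(\la)-N(\vac).
\end{equation}

\section{Canonical bases and parabolic modules}

\subsection{The Fock space and Ariki's theorem}

The node in row $j$ and column $k$ of the component $c$ has \emph{content} $k-j+s_c$. For $0\le i<e$, it is an \emph{$i$-node} if its content is congruent to $i$ modulo $e$. We say that a node \emph{precedes} another one if its content is larger, or if the contents are equal and its component has the smaller index. For an addable $i$-node $\gamma$ of $\la$, let $\epsilon(\la,\gamma)$ be the number of addable $i$-nodes of $\la$ preceding $\gamma$, minus the number of removable $i$-nodes of $\la$ preceding $\gamma$.

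The Fock space of charge $\bs$ is the $\Q(q)$-vector space with a basis $|\la\rangle$ indexed by all $l$-partitions. It is an integrable $\mathcal U_q(\widehat{\mathfrak{sl}}_e)$-module \cite{JM,FL}, in which:
\begin{equation}\label{fock}
f_i|\la\rangle=\sum_{\gamma}q^{\epsilon(\la,\gamma)}|\la\cup\gamma\rangle,
\end{equation}
the sum being over the addable $i$-nodes of $\la$. The submodule $M_{\bs}$ generated by $|\vac\rangle$ is irreducible and is spanned by the vectors $f_{i_1}\cdots f_{i_k}|\vac\rangle$. Its bar involution is the antilinear map fixing all these vectors. Here and below, \emph{antilinear} means semilinear with respect to $q\mapsto q^{-1}$.

To describe the crystal graph, list the addable and removable $i$-nodes of $\la$ in order of precedence. Then delete, as long as possible, pairs formed by an addable node immediately followed by a removable one. The $i$-arrow starting at $\la$ adds the first remaining addable node, if there is one. The set $\Lambda^n_{e;\bs}$ consists of the $l$-partitions of rank $n$ that can be reached from $\vac$ along such arrows.

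\begin{thm}[\cite{JM,FL,Ka}; see the summary in {\cite[\S2]{U}}]\label{can}
The canonical basis of $M_{\bs}$ is indexed by the Uglov $l$-partitions. For $\um\in\Lambda^n_{e;\bs}$, its element $G(\um)$ is fixed by the bar involution of $M_{\bs}$, and:
$$G(\um)=\sum_{\la\in\Pi^n_l}d_{\la,\um}(q)|\la\rangle,\qquad d_{\la,\um}(q)\in\delta_{\la,\um}+q\Q[q].$$
\end{thm}

\begin{thm}[Ariki \cite{Ad,Ab}]\label{ariki}
There is a bijection $M\mapsto\um_M$ from $\Irr(\cH_{\C,n})$ onto $\Lambda^n_{e;\bs}$ such that $d_{\la,M}=d_{\la,\um_M}(1)$ for all $\la\in\Pi^n_l$.
\end{thm}

At $q=1$, the action (\ref{fock}) depends only on $\bs$ modulo $e$, and so does the canonical basis as a set. Thus the choice of charge enters Theorem \ref{ariki} only through the names of the basis vectors.

\subsection{Periodic words}

A \emph{word} is a map $w:\Z\to\Z$ such that $w(b+r)=w(b)+e$ for all $b$. We call $w(b)$ the letter in position $b$. For $b\not\equiv b'\pmod r$, let $t_{b,b'}$ be the permutation of $\Z$ that exchanges $b+kr$ and $b'+kr$ for every $k\in\Z$. The $t_b=t_{b,b+1}$ are the Coxeter generators of the affine symmetric group, which acts on words on the right by composition. We write:
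$$w\to wt_{b,b'}\qquad\text{if } b<b' \text{ and } w(b)>w(b'),$$
and $w'<w$ if a non-empty chain of arrows leads from $w$ to $w'$.

Let $\cT$ be the $\Q(q)$-vector space with the words as a basis. Define linear operators $C_b$, acting on the right, by:
\begin{equation}\label{C}
wC_b=\begin{cases}
wt_b+qw&\text{if }w(b)<w(b+1),\\
(q+q^{-1})w&\text{if }w(b)=w(b+1),\\
wt_b+q^{-1}w&\text{if }w(b)>w(b+1).
\end{cases}
\end{equation}
Then $\cT$ is a direct sum of Deodhar's parabolic modules \cite{D}. We recall what this gives.

\begin{prop}\label{deo}
There is an antilinear map $\psi:\cT\to\cT$ such that:
\begin{enumerate}
\item $\psi$ fixes every weakly increasing word,
\item $\psi$ commutes with every $C_b$,
\item for every word $w$, the vector $\psi(w)-w$ is a linear combination of words $w'<w$.
\end{enumerate}
\end{prop}

\begin{proof}
The Hecke algebra of the affine symmetric group has a standard basis $(H_\sigma)$, with $(H_t-q^{-1})(H_t+q)=0$ for each generator $t$. Its bar involution fixes $H_t+q$, and $\overline{H_\sigma}-H_\sigma$ is a combination of the $H_\tau$ with $\tau<\sigma$ in the Bruhat order.

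Each orbit of words contains exactly one weakly increasing word $w_0$, whose stabilizer $P$ is generated by the $t_b$ that fix it. By (\ref{C}) and \cite[\S3]{S}, the span of this orbit is the module induced from the character $H_t\mapsto q^{-1}$ of the Hecke algebra of $P$. Here $C_b$ is $H_{t_b}+q$, and $w_0\sigma$ is $1\otimes H_\sigma$ when $\sigma$ is minimal in $P\sigma$. The map $\psi(1\otimes X)=1\otimes\overline X$ satisfies 1 and 2.

For any $\tau$, the vector $1\otimes H_\tau$ is a multiple of $w_0\tau$. If $\sigma$ is minimal in $P\sigma$ and $\tau<\sigma$, then $w_0\tau\ne w_0\sigma$. The Bruhat order is generated by the steps from $\rho$ down to $\rho t_{b,b'}$, where $b<b'$ and $\rho(b)>\rho(b')$ \cite[\S8.3]{BB}. As $w_0$ is weakly increasing, such a step either fixes $w_0\rho$ or is an arrow. This gives 3.
\end{proof}

\section{Unitriangularity of the decomposition matrices}

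\subsection{Chevalley operators on words}

Let $w^{+b}$ be the word obtained from $w$ by adding $1$ to the letters in all positions congruent to $b$ modulo $r$. For $0\le i<e$, we define a linear operator on $\cT$ by:
$$f_iw=\sum_{b\,:\,w(b)=i}q^{\epsilon(w,b)}\,w^{+b},$$
$$\epsilon(w,b)=\sharp\{b'<b\mid w(b')=i\}-\sharp\{b'<b\mid w(b')=i+1\}.$$
Call a position \emph{active} if its letter is $i$ or $i+1$. Since $e\ge2$, each class modulo $r$ contains at most one active position. In particular, the sum and the sets above are finite. Our first lemma is a periodic form of Jimbo's Schur-Weyl commutation \cite{Ji}.

\begin{lem}\label{comm}
The operator $f_i$ commutes with every $C_k$.
\end{lem}

\begin{proof}
Let $w$ be a word. Assume first that no translate of $\{k,k+1\}$ by a multiple of $r$ consists of two active positions. Then $t_k$ preserves the relative order of the active positions, so $f_i(wt_k)=(f_iw)t_k$. A letter other than $i$ and $i+1$ compares in the same way with both of them. Hence $w$ and all the words in $f_iw$ fall under the same case of (\ref{C}), and $f_i(wC_k)=(f_iw)C_k$.

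Otherwise, we may assume that $k$ and $k+1$ are active. The terms of $f_i$ with $b\ne k,k+1$ leave these two letters unchanged, and $\epsilon(wt_k,b)=\epsilon(w,b)$. These terms therefore commute with $C_k$. For the other terms, we record only the letters in positions $k$ and $k+1$, writing $\mathtt0$ for $i$ and $\mathtt1$ for $i+1$. We omit the common power of $q$ coming from the positions $b'<k$, and put $[2]=q+q^{-1}$. We find:
$$\begin{array}{c|c|c|c}
w&f_iw&wC_k&f_i(wC_k)\ \text{and}\ (f_iw)C_k\\ \hline
\mathtt{00}&\mathtt{10}+q\,\mathtt{01}&[2]\,\mathtt{00}&[2](\mathtt{10}+q\,\mathtt{01})\\
\mathtt{01}&\mathtt{11}&\mathtt{10}+q\,\mathtt{01}&[2]\,\mathtt{11}\\
\mathtt{10}&q^{-1}\mathtt{11}&\mathtt{01}+q^{-1}\mathtt{10}&q^{-1}[2]\,\mathtt{11}\\
\mathtt{11}&0&[2]\,\mathtt{11}&0
\end{array}$$
which proves the lemma.
\end{proof}

\begin{lem}\label{bar}
The operator $f_i$ commutes with $\psi$.
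\end{lem}

\begin{proof}
Both maps commute with the $C_k$, and the weakly increasing words generate $\cT$ under these operators. So it suffices to show that $\psi$ fixes $f_iw$ when $w$ is weakly increasing.

We may assume that the letter $i$ occurs in $w$, say in positions $k+1,\dots,k+g$. For $1\le j\le g$, put:
$$w_j=w^{+(k+j)},\qquad z_j=w_j+qz_{j+1},\qquad\text{with }z_{g+1}=0.$$
Then $f_iw=z_1$. For $1\le j<g$, formula (\ref{C}) gives:
$$z_{j+1}C_{k+j}=(w_j+qw_{j+1})+q(q+q^{-1})z_{j+2}=z_j+z_{j+2}.$$
The word $z_g=w_g$ is weakly increasing, hence fixed by $\psi$. By descending induction, so is every $z_j$.
\end{proof}

\subsection{From words to $l$-partitions}

Cut $\{1,\dots,r\}$ into consecutive intervals $I_1,\dots,I_l$ of lengths $r_1,\dots,r_l$. Their translates $I_c+kr$, for $k\in\Z$, are called \emph{blocks}. For $b\in I_c+kr$ and a word $w$, we put:
$$p(b)=\frac{(c-1)e}{l}+ke+1-h-\alpha e,\qquad x_b(w)=w(b)-p(b).$$
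The function $p$ is constant on each block and \emph{increases strictly from one block to the next}. The number $x_b(w)$ depends only on $b$ modulo $r$. We set:
$$N(w)=\sum_{1\le b<b'\le r}\min\bigl(x_b(w),x_{b'}(w)\bigr).$$

A word is \emph{ordered} if it is strictly increasing on each block. For $\la$ of rank at most $n$, let $w_{\la}$ be the ordered word whose letters on $I_c$ are the integers $\lambda^{(c)}_j-j+1+s_c$ with $1\le j\le r_c$. The numbers $x_b(w_{\la})$, for $b\in I_c$, form the $c$-th row of the symbol of $\la$. Hence $N(w_{\la})=N(\la)$. For $\la=\vac$, this row consists of the $r_c$ smallest non-negative elements of $m^{(c)}+\Z$. It follows that, for $0\le n'\le n$, the $w_{\la}$ with $\la\in\Pi_l^{n'}$ are exactly the ordered words $w$ such that:
\begin{equation}\label{rank}
x_b(w)\ge0\ \text{ for all }b,\qquad \sum_{b=1}^r x_b(w)=n'+\sum_{b=1}^r x_b(w_{\vac}).
\end{equation}

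Let $\cK$ be the sum of the subspaces $\cT C_b$ such that $b$ and $b+1$ lie in the same block. The maps $f_i$ and $\psi$ commute with the $C_b$, so they act on $\cT/\cK$. By (\ref{C}), passing to the quotient means imposing, for these $b$, the relations:
$$w=0\ \text{ if }w(b)=w(b+1),\qquad wt_b=-qw\ \text{ if }w(b)<w(b+1).$$
Thus a word with a repeated letter in some block becomes zero. Any other word becomes $(-q)^k$ times the ordered word obtained by sorting each block, where $k$ is the total number of inversions inside the blocks $I_1,\dots,I_l$. This rule respects the two relations, so the ordered words form a basis of $\cT/\cK$. Note that sorting only permutes the numbers $x_b(w)$.

For $\la$ of rank at most $n$, we now identify $|\la\rangle$ with the class of $w_{\la}$ in $\cT/\cK$.

\begin{lem}\label{ident}
If $\la$ has rank less than $n$, then formula \eqref{fock} holds in $\cT/\cK$.
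\end{lem}

\begin{proof}
The letter $i$ occurs in the block $B=I_c-kr$ of $w_{\la}$ if and only if $i+ke$ occurs in $I_c$, and similarly for $i+1$. The first letter of $B$ comes from row $r_c$ of $\lambda^{(c)}$, which is empty. Therefore $\lambda^{(c)}$ has:
\begin{itemize}
\item an addable node of content $i+ke$ if and only if $B$ contains the letter $i$ but not $i+1$,
\item a removable node of content $i+ke$ if and only if $B$ contains the letter $i+1$ but not $i$, and does not begin with $i+1$.
\end{itemize}
Moreover, the order of precedence on these nodes is the order of their blocks from left to right.

Let $w_{\la}(b)=i$. If the block of $b$ contains $i+1$, then $w_{\la}^{+b}\in\cK$. If not, then $w_{\la}^{+b}=w_{\la\cup\gamma}$ for the corresponding addable node $\gamma$. No block to the left of that of $b$ begins with $i+1$. Indeed, its first position $b'$ would satisfy $x_{b'}(w_{\la})>x_b(w_{\la})+1\ge1$, whereas $x_{b'}(w_{\la})$ is the fractional part of some $m^{(c)}$. Counting block by block, we get $\epsilon(w_{\la},b)=\epsilon(\la,\gamma)$.
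\end{proof}

\subsection{The involution and the $a$-values}

We come to the key point. It is an instance of the classical principle of transfers \cite[Chapter II]{HLP}.

\begin{lem}\label{conc}
Let $w\to w'=wt_{b,b'}$ be an arrow. It preserves $x_1+\dots+x_r$ and does not decrease $\min(x_1,\dots,x_r)$. Moreover $N(w')\ge N(w)$, with strict inequality if $b$ and $b'$ lie in different blocks.
\end{lem}

\begin{proof}
Take $b<b'$ and put $x=x_b(w)$, $x'=x_{b'}(w)$ and $\delta=w(b)-w(b')>0$. Among $x_1,\dots,x_r$, only the entries $x$ and $x'$ change. They become $x-\delta$ and $x'+\delta$, and we have:
$$x-x'=\delta+p(b')-p(b).$$
If $b$ and $b'$ lie in the same block, then $x-x'=\delta$ and the two entries are exchanged. If not, then $x-x'>\delta$, so both new entries lie strictly between $x'$ and $x$. Their minimum has therefore increased strictly. For each other entry $z$, the concavity of $\min(\,\cdot\,,z)$ gives:
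$$\min(x-\delta,z)+\min(x'+\delta,z)\ge\min(x,z)+\min(x',z).$$
Hence $N(w')>N(w)$.
\end{proof}

\begin{prop}\label{tri}
Let $\la$ have rank at most $n$. In $\cT/\cK$, the vector $\psi|\la\rangle-|\la\rangle$ is a linear combination of vectors $|\un\rangle$, where $\un$ has the same rank as $\la$ and $N(\un)>N(\la)$.
\end{prop}

\begin{proof}
By Proposition \ref{deo}, this vector is a combination of the classes of words $w<w_{\la}$. As $w_{\la}$ is ordered, the first arrow of a chain from $w_{\la}$ to $w$ involves two different blocks. By Lemma \ref{conc}, we have $N(w)>N(\la)$, and $w$ satisfies (\ref{rank}) with $n'$ equal to the rank of $\la$. Both properties survive the sorting of the blocks. So the class of $w$ is zero or a multiple of some $|\un\rangle$ of the required kind.
\end{proof}

\subsection{Consequences}

From here on, the argument is the usual one, as in \cite[\S4.3]{J}.

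\begin{thm}\label{G}
For $\um\in\Lambda^n_{e;\bs}$, we have:
$$G(\um)=|\um\rangle+\sum_{\la\in\Pi^n_l,\ a(\la)>a(\um)}d_{\la,\um}(q)|\la\rangle.$$
\end{thm}

\begin{proof}
There is only one $l$-partition of rank $0$, so Proposition \ref{tri} gives $\psi|\vac\rangle=|\vac\rangle$. By Lemmas \ref{bar} and \ref{ident}, $\psi$ fixes every vector $f_{i_1}\cdots f_{i_n}|\vac\rangle$. Hence it coincides with the bar involution of $M_{\bs}$ in rank $n$, and it fixes $G(\um)$.

Let $\un$ be any $l$-partition of minimal $a$-value among those that occur in $G(\um)$. By Proposition \ref{tri} and (\ref{aval}), the coefficient of $|\un\rangle$ in $\psi(G(\um))$ is $d_{\un,\um}(q^{-1})$. Thus the non-zero polynomial $d_{\un,\um}(q)$ is invariant under $q\mapsto q^{-1}$, so it is a constant. By Theorem \ref{can}, this forces $\un=\um$ and $d_{\um,\um}(q)=1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
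With the notation of Theorem \ref{ariki}, put $V_M=S^{\um_M}_{\C(y)}$. Setting $q=1$ in Theorem \ref{G} shows that $V_M$ has the two required properties. If another simple module had them, each of the two would have a smaller $a$-value than the other, which is impossible. Since $M\mapsto\um_M$ is a bijection onto $\Lambda^n_{e;\bs}$, the map $M\mapsto V_M$ is injective and has the stated image. Finally, if the modules $M$ are listed by increasing $a(V_M)$, the rows $V_M$ of the decomposition matrix form a lower unitriangular matrix.
\end{proof}

\begin{re}
Section 4 remains valid if the shifts $(c-1)e/l$ are replaced, in $m^{(c)}$ and in $p$, by any rational numbers $p_1<\dots<p_l<p_1+e$, with $a$ defined by (\ref{aval}). Moreover, an arrow between different blocks strictly lowers the decreasing rearrangement of $(x_1,\dots,x_r)$ in the dominance order. Choosing $\un$ maximal for this order in the proof of Theorem \ref{G}, we see that the symbol of $\um$ strictly dominates that of every other term of $G(\um)$. This is the refinement found by Geck and Jacon \cite[Theorem 6.7.2]{GJ}.
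\end{re}

\begin{ex}
Take $e=l=2$, $\bs=(-1,-1)$, $\alpha=n=1$ and $h=2$, so that $r_1=3$ and $r_2=2$. For $\la=((1),\emptyset)$, the letters of $w_{\la}$ in positions $1,2,\dots$ are:
$$-3,\,-2,\,0\mid-2,\,-1\mid-1,\,0,\,2\mid\cdots$$
The symbol is $(0,1,3\mid0,1)$ and $N(\la)=3$. The three arrows starting at $w_{\la}$ are given by $t_{3,4}$, $t_{3,5}$ and $t_{3,6}$. They turn the symbol into:
$$(0,1,1\mid2,1),\qquad(0,1,2\mid0,2),\qquad(1,1,2\mid0,1),$$
for which $N$ equals $6$, $4$ and $6$. The first and third words vanish in $\cT/\cK$, and the second is $w_{\un}$ with $\un=(\emptyset,(1))$. This agrees with $G(\la)=f_1|\vac\rangle=|\la\rangle+q|\un\rangle$.
\end{ex}

\begin{thebibliography}{CGG}

\bibitem[Ad]{Ad} S. Ariki, \textit{On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}. J. Math. Kyoto Univ. \textbf{36} (1996): 789--808.

\bibitem[Ab]{Ab} S. Ariki, \textit{Representations of quantum algebras and combinatorics of Young tableaux}. Univ. Lecture Series \textbf{26}, AMS (2002).

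\bibitem[AK]{AK} S. Ariki, K. Koike, \textit{A Hecke algebra of $(\Z/r\Z)\wr\mathfrak S_n$ and construction of its irreducible representations}. Adv. Math. \textbf{106} (1994): 216--243.

\bibitem[BB]{BB} A. Bj\"orner, F. Brenti, \textit{Combinatorics of Coxeter groups}. Graduate Texts in Math. \textbf{231}, Springer (2005).

\bibitem[B]{B} C. Bowman, \textit{The many integral graded cellular bases of Hecke algebras of complex reflection groups}. arXiv:1702.06579.

\bibitem[CGG]{CGG} M. Chlouveraki, I. Gordon, S. Griffeth, \textit{Cell modules and canonical basic sets for Hecke algebras from Cherednik algebras}. arXiv:1104.4070.

\bibitem[CJ]{CJ} M. Chlouveraki, N. Jacon, \textit{Schur elements for the Ariki-Koike algebra and applications}. J. Algebraic Combin. \textbf{35} (2012): 291--311.

\bibitem[D]{D} V. Deodhar, \textit{On some geometric aspects of Bruhat orderings II. The parabolic analogue of Kazhdan-Lusztig polynomials}. J. Algebra \textbf{111} (1987): 483--506.

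\bibitem[FL]{FL} O. Foda, B. Leclerc, M. Okado, J.-Y. Thibon, T. Welsh, \textit{Branching functions of $A^{(1)}_{n-1}$ and Jantzen-Seitz problem for Ariki-Koike algebras}. Adv. Math. \textbf{141} (1999): 322--365.

\bibitem[GIM]{GIM} M. Geck, L. Iancu, G. Malle, \textit{Weights of Markov traces and generic degrees}. Indag. Math. \textbf{11} (2000): 379--397.

\bibitem[GJ]{GJ} M. Geck, N. Jacon, \textit{Representations of Hecke algebras at roots of unity}. Algebra and Applications \textbf{15}, Springer (2011).

\bibitem[GR]{GR} M. Geck, R. Rouquier, \textit{Filtrations on projective modules for Iwahori-Hecke algebras}. Modular representation theory of finite groups, de Gruyter (2001): 211--221.

\bibitem[HLP]{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya, \textit{Inequalities}. Cambridge Univ. Press (1934).

\bibitem[Jp]{Jp} N. Jacon, \textit{On the parametrization of the simple modules for Ariki-Koike algebras at roots of unity}. J. Math. Kyoto Univ. \textbf{44} (2004): 729--767.

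\bibitem[J]{J} N. Jacon, \textit{Crystal graphs of higher level $q$-deformed Fock spaces, Lusztig $a$-values and Ariki-Koike algebras}. Algebr. Represent. Theory \textbf{10} (2007): 565--591; arXiv:math/0504267.

\bibitem[Ji]{Ji} M. Jimbo, \textit{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang-Baxter equation}. Lett. Math. Phys. \textbf{11} (1986): 247--252.

\bibitem[JM]{JM} M. Jimbo, K. Misra, T. Miwa, M. Okado, \textit{Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$}. Commun. Math. Phys. \textbf{136} (1991): 543--566.

\bibitem[Ka]{Ka} M. Kashiwara, \textit{On crystal bases of the $q$-analogue of universal enveloping algebras}. Duke Math. J. \textbf{63} (1991): 465--516.

\bibitem[KMS]{KMS} M. Kashiwara, T. Miwa, E. Stern, \textit{Decomposition of $q$-deformed Fock spaces}. Selecta Math. \textbf{1} (1995): 787--805.

\bibitem[Ke]{Ke} A. F. Kerschl, \textit{On simple modules of cyclotomic quiver Hecke algebras of type $A$}. arXiv:1911.05375.

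\bibitem[LT]{LT} B. Leclerc, J.-Y. Thibon, \textit{Littlewood-Richardson coefficients and Kazhdan-Lusztig polynomials}. arXiv:math/9809122.

\bibitem[Lo]{Lo} I. Losev, \textit{Proof of Varagnolo-Vasserot conjecture on cyclotomic categories $\mathcal O$}. arXiv:1305.4894.

\bibitem[S]{S} W. Soergel, \textit{Kazhdan-Lusztig polynomials and a combinatoric for tilting modules}. Represent. Theory \textbf{1} (1997): 83--114.

\bibitem[U]{U} D. Uglov, \textit{Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan-Lusztig polynomials}. Progr. Math. \textbf{191}, Birkh\"auser (2000): 249--299.

\bibitem[VV]{VV} M. Varagnolo, E. Vasserot, \textit{On the decomposition matrices of the quantized Schur algebra}. Duke Math. J. \textbf{100} (1999): 267--297.

\end{thebibliography}
\end{document}
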